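\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Act}{Act}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}

\title{Lax monoidality for enriched $\infty$-categories via envelopes}
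\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawson proved that a lax $\EE_{n+1}$-monoidal functor $V\to W$ induces, functorially, a lax $\EE_n$-monoidal functor from $V$-enriched to $W$-enriched $\infty$-categories. We give a short proof. Lax functors are restrictions of strong functors between monoidal envelopes, and $V$-enriched categories form a full suboperad of the categories enriched in the envelope of $V$. The argument applies to arbitrary $\infty$-operads and general diagram categories, and it extends to complete enriched $\infty$-categories.
\end{abstract}

\section{Introduction}

We give a new proof of the following theorem.

\begin{mainthm}[{Lawson \cite[Theorem 1.1]{La}}]\label{A}
The functor $V\mapsto\Cat^V$, which sends a monoidal $\infty$-category to the $\infty$-category of $V$-enriched $\infty$-categories, extends to a functor from $\EE_{n+1}$-monoidal $\infty$-categories and lax functors to $\EE_n$-monoidal $\infty$-categories and lax functors.
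\end{mainthm}

\paragraph{Previous results.}
Gepner and Haugseng constructed the $\EE_n$-monoidal structure, functorially in \emph{strong} monoidal functors \cite[4.3.11, 4.3.12, 5.7.11, 5.7.12]{GH}. Other constructions are due to Hinich \cite[3.5.3]{Hi}, Heine \cite[7.17]{He}, and Reutter and Zetto \cite{RZ}. Haugseng \cite[\S3]{Ha1} gives a concise account of Heine's construction.

The only earlier proof of the lax statement that I know is Lawson's. It builds an operad of sections from an ``inert expansion'' of a span, by verifying the eight hypotheses of Lurie's theorem on categorical patterns \cite[B.4.2]{HA}. It then computes the fibres and multimorphism spaces of this operad, and finally constructs its cocartesian morphisms \cite[\S\S2--10]{La}.

\paragraph{What is new.}
We show that the lax statement follows from the strong one by passing to a full suboperad. The proof has three steps.
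\begin{enumerate}
\item Construct the monoidal $\infty$-category $S(V)$ of $V$-enriched categories, functorially in strong functors. This step is known, and we include its proof.
\item Let $\Env V$ be the monoidal envelope of $V$. Let $\bA(V)\subseteq S(\Env V)$ be the full suboperad of categories whose hom-objects lie in $V$. This is functorial in lax functors, because $\Env$ turns lax functors into strong ones.
\item Check that the counit $\Env V\to V$ induces an equivalence $\bA(V)\simeq S(V)$.
\end{enumerate}
No model structures, categorical patterns, flat fibrations or $(\infty,2)$-categories appear in the argument. Besides straightening and cartesian monoidal structures, the only input is the universal property of the envelope. That property concerns a single base operad, and involves neither enrichment nor tensor products of operads.

Section~\ref{proof} contains the whole proof. It establishes the more general Theorem~\ref{B} below. Lawson works with enriched categories that have a set of objects, and does not complete them. Section~\ref{complete} deduces Theorem~\ref{A} also for the complete enriched $\infty$-categories of \cite{GH}. Section~\ref{supp} treats the remaining variants in \cite{La}.

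Replacing lax morphisms by strong morphisms out of a classifying object is a classical idea \cite{BKP}, and the envelope used here is Lurie's. Envelopes are used in enriched category theory in \cite{He}, and in a sketch of change of enrichment for enriched operads in \cite[\S2]{Ha2}. Blans and Linskens \cite{BL} use them in a similar spirit to simplify the construction of free algebras.

\section{The general statement}

From now on, ``category'' means $\infty$-category and ``operad'' means $\infty$-operad in the sense of \cite{HA}. We identify an operad with its total category and drop the superscript $\otimes$. Its \emph{colours} are the objects over $\langle1\rangle$. We work in a universe in which all the data fixed below are small.

For an operad $P$, let $\Mon_P\subseteq\Op_{/P}$ be the subcategory of $P$-monoidal categories and strong functors. The \emph{full} subcategory $\Mon_P^{\lax}\subseteq\Op_{/P}$ on the same objects has the lax functors as its morphisms. For $C\in\Op_{/P}$, we write $C(x)$ for the fibre over $x\in P$, and $\Mul^\phi_C$ for the space of multimorphisms over an operation $\phi\colon(x_1,\dots,x_m)\to z$ of $P$, where $m\ge0$. If $C$ is $P$-monoidal, then
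\begin{equation}\label{mul}
\Mul_C^\phi(c_1,\dots,c_m;c)\simeq\Map_{C(z)}(\phi_!(c_1,\dots,c_m),c).
\end{equation}

Fix the following data.
\begin{itemize}
\item A bifunctor of operads $\mu\colon O\times E\to Q$. This is a functor over the smash product of finite pointed sets that takes pairs of inert morphisms to inert morphisms \cite[2.2.5.3]{HA}. The universal example is the Boardman--Vogt tensor product $Q=O\otimes E$.
\item A category $B$ with finite products, and a functor $Y\mapsto\Gamma_Y$ from $B$ to marked categories over $E$. Thus $\Gamma_Y\to E$ comes with a class of marked morphisms lying over inert morphisms, and the functors $\Gamma_g$ preserve marked morphisms.
\end{itemize}
For $V\in\Op_{/Q}$ and a colour $x$ of $O$, let $V_x\in\Op_{/E}$ be the pullback of $V$ along $\mu(x,-)$.

For $U\in\Op_{/E}$, let $A_Y(U)\subseteq\Fun_{/E}(\Gamma_Y,U)$ be the full subcategory of functors that take marked morphisms to inert morphisms. Let $A(U)\to B$ be the cartesian fibration classified by $Y\mapsto A_Y(U)$. Postcomposition makes $A$ a functor $\Op_{/E}\to\Cat$. The objects of $A(U)$ are pairs $(Y,s)$ with $s\in A_Y(U)$. The space of morphisms over $g\colon Y\to Z$ is
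\begin{equation}\label{map}
\Map_{A(U)}\bigl((Y,s),(Z,t)\bigr)_g\simeq\Nat_E(s,t\,\Gamma_g),
\end{equation}
where $\Nat_E$ denotes the space of natural transformations over $E$.

\begin{mainthm}\label{B}
There is a functor $\bA\colon\Op_{/Q}\to\Op_{/O}$ with the following properties.
\begin{enumerate}
\item[(i)] For each colour $x$ of $O$, there is an equivalence $\bA(V)(x)\simeq A(V_x)$, natural in $V\in\Op_{/Q}$.
\item[(ii)] The functor $\bA$ takes $Q$-monoidal categories to $O$-monoidal categories, and strong functors to strong functors. In particular, it restricts to a functor $\Mon_Q^{\lax}\to\Mon_O^{\lax}$.
\item[(iii)] If $V$ is $Q$-monoidal, then an operation $\phi\colon(x_1,\dots,x_m)\to z$ of $O$ sends objects $(Y_j,s_j)\in A(V_{x_j})$ to $(\prod Y_j,s)$, where $s$ is the composite
\[
\Gamma_{\prod Y_j}\longrightarrow\Gamma_{Y_1}\times_E\dots\times_E\Gamma_{Y_m}
\xrightarrow{\ \prod s_j\ }V_{x_1}\times_E\dots\times_EV_{x_m}
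\xrightarrow{\ \phi_!\ }V_z .
\]
\end{enumerate}
\end{mainthm}

\paragraph{Theorem~\ref{B} implies Theorem~\ref{A}.}
Take $E=\EE_1$, and let $B$ be the category of sets or of spaces. Let $\Gamma_Y=\Delta^{\op}_Y$, the left fibration over $\Delta^{\op}$ classified by $[k]\mapsto Y^{k+1}$. It lies over $\EE_1$ through the standard functor $\Delta^{\op}\to\EE_1$, and we mark the morphisms over inert morphisms of $\Delta^{\op}$. For sets, $A(U)$ is the category denoted $\Cat^U$ in \cite{La}. For spaces, it is the category $\mathrm{Alg}_{\mathrm{cat}}(U)$ of \cite[\S4.3]{GH}.

Theorem~\ref{A} is the case of the standard bifunctor $\EE_n\times\EE_1\to\EE_{n+1}$ \cite[5.1.2.1]{HA}. The case $Q=O\otimes\EE_1$ gives a functor with the three properties listed in \cite[Theorem 10.6]{La}.

\section{Proof of Theorem~\ref{B}}\label{proof}

\subsection*{Step 1. Strong functors}

This step follows Heine's construction, as presented in \cite[\S3]{Ha1}. Recall that a category $M$ with finite products has a cartesian operad $M^\times$, whose multimorphisms are maps out of products. Operad maps $O\to M^\times$ are equivalent to $O$-monoids in $M$, that is, to functors $O\to M$ satisfying the Segal condition. Straightening identifies $\Mon_O$ with the category of $O$-monoids in $\Cat$. See \cite[\S\S2.4.1--2.4.2]{HA}.

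\begin{lem}\label{strong}
There is a functor $S\colon\Mon_Q\to\Mon_O$ such that $S(V)(x)\simeq A(V_x)$ naturally in $V\in\Mon_Q$, and the operations of $S(V)$ are given by the formula in \textup{(iii)}.
\end{lem}

\begin{proof}
Put $M=\Mon_E$. Its products are fibre products over $E$. Let $\pi\colon X\to M$ be the cocartesian fibration classified by $A|_M$. By \eqref{map}, a morphism $(U,Y,s)\to(U',Y',s')$ of $X$ consists of $f\colon U\to U'$, $g\colon Y\to Y'$ and a point $\alpha$ of $\Nat_E(fs,s'\Gamma_g)$. It is $\pi$-cocartesian exactly when $g$ and $\alpha$ are invertible.

A finite family of objects $\xi_j=(U_j,Y_j,s_j)$ has the product
\[
\textstyle\prod\xi_j=\bigl(\prod U_j,\ \prod Y_j,\ s\bigr),\qquad s=(s_j\Gamma_{\pr_j})_j .
\]
Indeed, the space of maps to this object from $(U,Y,t)$, over $f=(f_j)$ and $g=(g_j)$, is $\Nat_E(ft,s\Gamma_g)\simeq\prod_j\Nat_E(f_jt,s_j\Gamma_{g_j})$. The formula shows that $\pi$ preserves finite products and that products of $\pi$-cocartesian morphisms are $\pi$-cocartesian.

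It follows that $\pi^\times\colon X^\times\to M^\times$ is a cocartesian fibration. To see this, note that a multimorphism $f\colon\prod U_j\to U$ has the locally cocartesian lift given by the $\pi$-cocartesian morphism $\prod\xi_j\to f_!\prod\xi_j$. General morphisms of $M^\times$ are lifted componentwise. These lifts are closed under composition, since $\pi$-cocartesian morphisms are closed under products and composition. Hence they are cocartesian \cite[2.4.2.8]{HTT}.

Now regard $V\in\Mon_Q$ as a monoid $Q\to\Cat$. If $x\in O$ and $e\in E$ have components $x_j$ and $e_k$, then $V(\mu(x,e))\simeq\prod_{j,k}V(\mu(x_j,e_k))$, because $\mu$ is a bifunctor. So $x\mapsto V(\mu(x,-))$ is an $O$-monoid in $M$, with value $V_x$ at a colour $x$. Equivalently, it is an operad map $O\to M^\times$, which depends functorially on $V\in\Mon_Q$. Define $S(V)$ to be its composite with the monoid $M^\times\to\Cat$ that classifies $\pi^\times$. The fibres are $A(V_x)$ by construction, and the description of the cocartesian lifts gives the formula in (iii).
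\end{proof}

\subsection*{Step 2. The definition of $\bA$}

We use the following result \cite[\S2.2.4, especially 2.2.4.4 and 2.2.4.9]{HA}. The inclusion $\Mon_Q\to\Op_{/Q}$ has a left adjoint, which sends $p\colon V\to Q$ to
\[
\Env V=V\times_Q\Act(Q).
\]
Here $\Act(Q)\subseteq\Fun(\Delta^1,Q)$ is the full subcategory of active morphisms. An object of $\Env V$ is a pair $(v,\ a\colon pv\to q)$ with $a$ active, and it lies over $q\in Q$. The unit is $i\colon V\to\Env V$, $v\mapsto(v,\id)$.

By definition, the mapping spaces of $\Env V$ are
\[
\Map\bigl((v,a),(v',a')\bigr)\simeq\Map_V(v,v')\times_{\Map_Q(pv,q')}\Map_Q(q,q').
\]
In particular $\Map(iv,(v',a'))\simeq\Map_V(v,v')$. These two formulas show that
\begin{enumerate}
\item[(E1)] $i$ is fully faithful;
\item[(E2)] the canonical morphism $iv\to(v,a)$ is cocartesian over $a$.
\end{enumerate}

Let $V\in\Op_{/Q}$ be arbitrary. By (E1) and \eqref{map}, the functors
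\begin{equation}\label{incl}
A(i_x)\colon A(V_x)\longrightarrow A((\Env V)_x)\simeq S(\Env V)(x)
\end{equation}
are fully faithful. A fully faithful map of operads reflects inert morphisms, so the essential image of \eqref{incl} consists of the pairs $(Y,s)$ such that $s$ takes values in the essential image of $i_x$. Define
\[
\bA(V)\subseteq S(\Env V)
\]
to be the full suboperad on these colours.

The composite $S\circ\Env$ is a functor on all of $\Op_{/Q}$, and \eqref{incl} is natural in $V\in\Op_{/Q}$ because $i$ is. So for every map $f\colon V\to W$, the functor $S(\Env f)$ carries $\bA(V)$ into $\bA(W)$. Full inclusions are monomorphisms, so this makes $\bA\colon\Op_{/Q}\to\Op_{/O}$ a subfunctor of $S\circ\Env$. The natural maps \eqref{incl} give property (i).

\subsection*{Step 3. Comparison}

Now let $V$ be $Q$-monoidal. The counit $\varepsilon\colon\Env V\to V$ is a strong functor with $\varepsilon i\simeq\id$.

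\begin{lem}\label{local}
For all $e\in\Env V$ and $w\in V$, the map $\Map(e,iw)\to\Map(\varepsilon e,\varepsilon iw)$ is an equivalence.
\end{lem}

\begin{proof}
For $e=iv$, this follows from (E1) and $\varepsilon i\simeq\id$. Let $e=(v,\ a\colon pv\to q)$. The morphism $iv\to e$ is cocartesian by (E2), and so is its image under the strong functor $\varepsilon$. Hence the map for $e$ is the base change of the map for $iv$ along $a^*\colon\Map_Q(q,pw)\to\Map_Q(pv,pw)$.
\end{proof}

\begin{prop}\label{compare}
The composite
\[
\theta_V\colon\bA(V)\subseteq S(\Env V)\xrightarrow{\ S(\varepsilon)\ }S(V)
\]
is an equivalence of operads over $O$, natural in $V\in\Mon_Q$.
\end{prop}

\begin{proof}
Naturality follows from that of $\varepsilon$. On the fibre over a colour $x$, the map $\theta_V$ is $A(\varepsilon_xi_x)\simeq\id$. It remains to show that $\theta_V$ is an equivalence on the spaces of multimorphisms over each operation $\phi$ of $O$. Let $z$ be the target of $\phi$.

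The suboperad $\bA(V)$ is full and $S(\varepsilon)$ is strong. So by \eqref{mul} it suffices to show that $A(\varepsilon_z)$ is an equivalence on $\Map((Y,s),(Z,it))$, for every $(Y,s)\in A((\Env V)_z)$ and $(Z,t)\in A(V_z)$. Fix $g\colon Y\to Z$ and put $u=t\Gamma_g$. By \eqref{map}, the map on fibres over $g$ is
\begin{equation}\label{nat}
\Nat_E(s,iu)\longrightarrow\Nat_E(\varepsilon s,\varepsilon iu).
\end{equation}
Regard $s$ and $iu$ as functors $\Gamma_Y\to\Env V$. Spaces of natural transformations are ends of mapping spaces, so $\Nat(s,iu)\to\Nat(\varepsilon s,\varepsilon iu)$ is an equivalence by Lemma~\ref{local}. Taking fibres over the identity transformation of the functor $\Gamma_Y\to E\xrightarrow{\mu(z,-)}Q$ gives \eqref{nat}, which is therefore an equivalence.
\end{proof}

Thus $\bA$ restricts to $S$ on $\Mon_Q$, and (ii) and (iii) follow from Lemma~\ref{strong}. This proves Theorem~\ref{B}, and hence Theorem~\ref{A}. \qed

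\begin{rmk}
The lax structure maps are the expected ones. Let $f\colon V\to W$ be lax, with strong extension $\tilde f=\varepsilon\circ\Env f\colon\Env V\to W$. Then $\theta_W\bA(f)$ is the restriction of $S(\tilde f)$. In $S(\Env V)$, the lax structure of $i$ gives a map $\phi_!(ic_1,\dots,ic_m)\to i\phi_!(c_1,\dots,c_m)$ over the identity of $\prod Y_j$. Since $S(\varepsilon)$ sends it to the identity, it represents the cocartesian multimorphism of $\bA(V)$. Applying $S(\tilde f)$ gives the map induced by the lax structure of $\tilde fi\simeq f$. For enriched categories $C$ and $D$, this says that $f_*C\otimes f_*D\to f_*(C\otimes D)$ is the identity on objects and is
\[
f(C(c,c'))\otimes f(D(d,d'))\longrightarrow f\bigl(C(c,c')\otimes D(d,d')\bigr)
\]
on hom-objects.
\end{rmk}

\section{Complete enriched categories}\label{complete}

Take $E=\EE_1$, let $B$ be the category of spaces, and let $\Gamma_Y=\Delta_Y^{\op}$. For a monoidal category $U$, let $A^c(U)\subseteq A(U)$ be the full subcategory of complete objects. This is the category denoted $\Cat^U$ in \cite{GH}. Call a morphism of $A(U)$ a \emph{weak equivalence} if it is fully faithful and essentially surjective. We use three known facts, all about $\EE_1$-monoidal categories only.
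\begin{enumerate}
\item[(C1)] The inclusion $A^c(U)\subseteq A(U)$ has a left adjoint, which inverts exactly the weak equivalences \cite[Theorem 5.6.6]{GH}.
\item[(C2)] For a lax monoidal functor $f$, the functor $A(f)$ preserves weak equivalences. The functoriality of $A^c$ is the one induced on localizations \cite[5.7.1, 5.7.6]{GH}; see also \cite[\S2]{Ha1}.
\item[(C3)] The external product $A(U)\times A(U')\to A(U\times_EU')$, which is the product in the category $X$ of Step 1, preserves weak equivalences \cite[Lemma 3.3]{Ha1}.
\end{enumerate}

\begin{prop}
There is a functor $\bC\colon\Mon_Q^{\lax}\to\Mon_O^{\lax}$ with $\bC(V)(x)\simeq A^c(V_x)$ naturally in $V$. Completion defines a natural transformation $\bA\to\bC$ whose components are strong. In particular, Theorem~\ref{A} holds for complete enriched categories.
\end{prop}

\begin{proof}
Let $\bC(V)\subseteq\bA(V)$ be the full suboperad of complete objects. By (iii), each operation of $\bA(V)$ is an external product followed by $A(\phi_!)$. It therefore preserves weak equivalences, by (C2) and (C3). Together with (C1), this is the hypothesis of the theorem on monoidal localizations \cite[2.2.1.9]{HA}. That theorem says that $\bC(V)$ is $O$-monoidal, and that the inclusion has a left adjoint $L_V$ over $O$ which is strong.

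As a reflection, $L_V$ exhibits the total category $\bC(V)$ as the localization of $\bA(V)$ at the morphisms that $L_V$ inverts \cite[5.2.7.12]{HTT}. These are the morphisms over equivalences of $O$ whose components are weak equivalences. By (i) and (C2), $\bA(f)$ preserves them for every lax functor $f\colon V\to W$. Localization is functorial, so we obtain a functor $\bC\colon\Mon_Q^{\lax}\to(\Cat)_{/O}$ and a natural transformation $L\colon\bA\to\bC$.

The functor $\bC(f)$ is equivalent to the composite of operad maps
\[
\bC(V)\subseteq\bA(V)\xrightarrow{\ \bA(f)\ }\bA(W)\xrightarrow{\ L_W\ }\bC(W),
\]
so $\bC$ lands in the subcategory $\Mon_O^{\lax}$. Over a colour $x$, the natural transformation $L$ is the localization of $A(V_x)$ at the weak equivalences. By (C2), this identifies $\bC(V)(x)$ with $A^c(V_x)$ naturally in $V$.
\end{proof}

\section{Other indexing categories and adjointness}\label{supp}

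This section is not needed for Theorem~\ref{A}. We return to the general setting of Theorem~\ref{B}.

Write $O_B=O\times_{\mathrm{Fin}_*}B^\times$. The projection $X\to B$ of Step 1 preserves products and inverts $\pi$-cocartesian morphisms, so it induces a strong functor $S(Q)\to O_B$. This is an equivalence on fibres, because $A_Y(E)$ is contractible. Hence $\bA(Q)\simeq O_B$. Since $Q$ is terminal in $\Op_{/Q}$, the functor $\bA$ lifts to
\[
\bA'\colon\Op_{/Q}\longrightarrow\Op_{/O_B}.
\]

\paragraph{Other indexing categories.}
Let $N$ be an $O$-monoidal category with a strong functor $N\to O_B$, and put $\bA_N(V)=N\times_{O_B}\bA(V)$. This is functorial in $V\in\Op_{/Q}$. Its fibre over $x$ is $N(x)\times_BA(V_x)$, the category of pairs $(Y,s)$ with $Y\in N(x)$ and $s\colon\Gamma_Y\to V_x$ a marked functor over $E$. If $V$ is $Q$-monoidal, then $V\to Q$ is strong, and so is $\bA(V)\to O_B$. The pullback $\bA_N(V)$ is then $O$-monoidal, with operations given by those of $N$ and the formula in (iii).

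This gives the pointwise monoidal structures of \cite[Theorem 9.1]{La}. There $B$ consists of the marked categories over a fixed $D\to E$, and $N$ is the pullback, along a map $O\to P$, of a $P$-monoidal category with a monoidal functor to $B$.

\paragraph{Adjointness.}
Theorems 9.1 and 10.6 of \cite{La} also describe the functor to $\Op_{/O}$ as induced by a right Quillen functor. This clause needs a correction to the base. A right adjoint preserves terminal objects, whereas in the enriched case the fibres of $\bA(Q)\to O$ are equivalent to $\Set$. Lawson's proof in fact produces a right adjoint into $\Op_{/N}$, and then forgets to $\Op_{/O}$. We do not reconstruct his point-set Quillen pair, which is a tool of his proof and no part of Theorem~\ref{A}. The corresponding statement about $\infty$-categories follows from our construction.

\begin{prop}
The functor $\bA'$ has a left adjoint. Hence so does $\bA_N\colon\Op_{/Q}\to\Op_{/N}$.
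\end{prop}

\begin{proof}
Choose an uncountable regular cardinal $\kappa$ such that every $\Gamma_Y$ is $\kappa$-small. Call a functor \emph{good} if it preserves $\kappa$-filtered colimits and limits of weakly contractible shape. In $\Op_{/P}$ and $\Mon_P$, such limits and colimits are computed on total categories. For cartesian or cocartesian fibrations, they can also be computed fibrewise. Pullback along a fixed functor is good, so $\Env$ and $V\mapsto V_x$ are good.

Each $A_Y$ is good. Indeed, $\Fun_{/E}(\Gamma_Y,-)$ is good. A morphism in a limit of operads is inert exactly when its projections are, and a morphism in a filtered colimit is inert exactly when it comes from an inert morphism at some stage. There are fewer than $\kappa$ such conditions to impose. Checking on fibres over $x\in O$ and then over $Y\in B$, we conclude that $S$ is good.

An object $(v,a)$ of $\Env V$ is in the essential image of $i$ exactly when $a$ is invertible. This condition is detected in $\Env Q$, so
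\[
\bA(V)\simeq S(\Env V)\times_{S(\Env Q)}\bA(Q)
\]
naturally in $V$. Hence $\bA'$ is good. It also preserves the terminal object, so it preserves all limits. Its source and target are presentable, and the adjoint functor theorem \cite[5.5.2.9]{HTT} gives a left adjoint. Finally, pullback along $N\to O_B$ is itself a right adjoint.
\end{proof}

\end{document}
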